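# The structure theorem for $\mathbb L$-Hilbert spaces from one application of Zorn's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbb L$ be a real or complex Dedekind complete unital $f$-algebra. Kikianty et al. proved that every $\mathbb L$-Hilbert space is a direct sum of spaces $\ell^2(S_i,\pi_i\mathbb L)$ with disjoint idempotents $\pi_i$, extending a theorem of Kaplansky. We prove this in the way one proves that a Hilbert space has an orthonormal basis. Zorn's lemma is applied once, upper bounds are unions, and a nonzero vector orthogonal to the maximal family would enlarge it. Completeness is needed only afterwards, to sum orthogonal series. We also include short proofs of the Riesz and Hahn–Banach theorems over $\mathbb L$.

## 1. The theorem and its proofs

An *$\mathbb L$-inner product space* is an $\mathbb L$-module $H$ with a positive definite, conjugate symmetric form $\langle\cdot,\cdot\rangle:H\times H\to\mathbb L$ that is $\mathbb L$-linear in the first variable. Put $\|x\|=\langle x,x\rangle^{1/2}\in\mathbb L^+$.

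A net $(x_\alpha)$ *converges* to $x$ if there is a set $\mathcal E\subseteq\mathbb L^+$ with infimum $0$ such that, for each $\varepsilon\in\mathcal E$, eventually $\|x_\alpha-x\|\le\varepsilon$. Cauchy nets are defined likewise. The space $H$ is an *$\mathbb L$-Hilbert space* if every Cauchy net converges.

A sum of positive elements of $\mathbb L$ exists when its finite partial sums are bounded above in $\mathbb L$, and it is then their supremum. The direct sum $\bigoplus_iH_i$ consists of the families $(x_i)$ for which $\|(x_i)\|^2:=\sum_i\|x_i\|^2$ exists. For an idempotent $\pi$, the space $\ell^2(S,\pi\mathbb L)$ is the direct sum of copies of $\pi\mathbb L$ indexed by $S$.

A family is *total* in a space if no nonzero vector of that space is orthogonal to all its members. A *$\pi$-homogeneous basis* is a total orthogonal family whose members all have norm $\pi$. The *support* $\pi_H$ is the least idempotent acting as the identity on $H$. Idempotents are *disjoint* if their product is $0$.

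The following is the main structure theorem of [K+], where it appears as Theorem 6.3.4 and Corollary 6.3.5.

**Theorem 1.** *Let $H$ be an $\mathbb L$-Hilbert space. There are pairwise disjoint nonzero idempotents $(\pi_i)_{i\in I}$ with $\sum_i\pi_i=\pi_H$ such that each $\pi_iH$ has a $\pi_i$-homogeneous basis, indexed by a set $S_i$, and*
$$H=\bigoplus_{i\in I}\pi_iH\;\cong\;\bigoplus_{i\in I}\ell^2(S_i,\pi_i\mathbb L)$$
*by an $\mathbb L$-linear isometry.*

### Previous proofs

For commutative AW\*-algebras the theorem is due to Kaplansky [Ka]; see also [Ku, 7.4.7]. Ozawa [O] treats that case by Boolean-valued set theory, and [CK] gives an algebraic analogue.

The two direct proofs I know both rest on a *support lemma*: every closed submodule $M$ contains a vector of norm $\pi_M$ ([EHK, Lemma 2.4], [K+, Lemma 3.4.2]).

* **The classical route**, going back to Kaplansky, uses three maximality arguments, each feeding the next. The first proves the support lemma. The second takes a maximal orthonormal set and applies the support lemma to its orthogonal complement, producing one homogeneous piece. The third exhausts $\pi_H$ by such pieces.
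* **The proof in [K+]** covers every $\mathbb L$ and is presented there as simpler than the one in [Ku]. It normalises vectors by a limit. It proves the support lemma by Zorn's lemma, obtaining upper bounds of chains as further limits. It then applies that lemma at every stage of a transfinite recursion, building a basis with decreasing norms. A transfinite induction shows that the jumps of these norms add up to $\pi_H$.

### What is new

The new ingredient is the maximality argument of Section 3. We build all the basis vectors simultaneously, out of pieces, and never require one to be finished before starting the next. This has three effects.

1. One application of Zorn's lemma, to sets ordered by inclusion, replaces the nested constructions above. There is no recursion and no separate exhaustion argument.
2. The support lemma and normalisation by limits are not needed. The support lemma comes out as a by-product.
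3. The construction takes no limits of vectors and works in incomplete spaces, where the support lemma is false. For example, $c_{00}$ over $\ell^\infty$, with $\langle x,y\rangle=x\bar y$, has support $1$ but no vector of norm $1$.

What remains is the textbook argument of Bessel and Riesz–Fischer, which the earlier proofs also need in order to reach $\ell^2$.

Reading off the $\pi_i$ as the jumps of a decreasing, ordinal-indexed family is an idea taken from [K+], and is familiar from Hahn–Hellinger multiplicity theory. Bases of vectors with idempotent norm are used in [EHK]. We assume no result about $\mathbb L$-modules from these sources.

## 2. Preliminaries

We use the following textbook facts about the scalars ([AB1, Theorems 1.40 and 7.29], [AB2, Theorems 2.44, 2.62 and 2.64]).

The real part of $\mathbb L$ is an order ideal and subalgebra of $C_\infty(K)$ containing $C(K)$, for some extremally disconnected compact Hausdorff space $K$. Here $C_\infty(K)$ consists of the continuous extended-real functions that are finite on a dense set. In particular, the square root is an order automorphism of $\mathbb L^+$. The idempotents are the indicators of clopen sets. They form a complete Boolean algebra whose suprema and infima agree with those in $\mathbb L$; for idempotents we put $\sup\emptyset=0$ and $\inf\emptyset=1$. Multiplication by a positive element preserves suprema and infima of nonempty sets.

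Let $H$ be an $\mathbb L$-inner product space. Call $b\in H$ a **brick** if $\|b\|$ is a nonzero idempotent. Three observations follow from $\|\lambda x\|=|\lambda|\,\|x\|$.

**(A)** *Every $x\ne0$ has a multiple that is a brick.* Choose a nonempty clopen subset of the nonempty open set $\{0<\|x\|<\infty\}$. Multiply $x$ by the function in $C(K)$ that equals $1/\|x\|$ there and $0$ elsewhere.

**(B)** *A brick satisfies $\|b\|b=b$.* Indeed, $(1-\|b\|)b$ has norm $0$. Consequently, bricks with disjoint norms are orthogonal.

**(C)** *If idempotents $\rho_j$ satisfy $\rho_jx=0$ for all $j$, then $(\sup_j\rho_j)x=0$.* Indeed, $(\sup_j\rho_j)\|x\|=\sup_j\|\rho_jx\|=0$.

By (C), there is a largest idempotent annihilating $H$. Its complement is $\pi_H$, which therefore exists and agrees with the support defined in [K+].

## 3. A maximal wall

In this section $H$ need not be complete. Fix an ordinal $\kappa$ of cardinality greater than that of $H$. A **wall** is a family $(B_s)_{s<\kappa}$ of possibly empty sets of bricks, called *rows*, such that:

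* **(W1)** distinct bricks in the same row have disjoint norms;
* **(W2)** bricks in different rows are orthogonal;
* **(W3)** the idempotents $p_s=\sup\{\|b\|:b\in B_s\}$ satisfy $p_s\le p_t$ whenever $t<s$.

Picture a brick $b$ as lying over the clopen set $\{\|b\|=1\}$. Then bricks in a row do not overlap, and each row rests on the rows below it. The part of $K$ over which the wall has height exactly $s$ is given by
$$\pi_s=(1-p_s)\inf_{t<s}p_t .$$
By (W3),
$$\pi_sp_t=\pi_s\quad(t<s),\qquad\qquad \pi_sp_t=0\quad(t\ge s).\tag{1}$$

**Proposition 2.** *For every wall, the $\pi_s$ are pairwise disjoint and have supremum $1$. There is a wall whose bricks form a total set in $H$.*

*Proof.* If $t<s$, then $\pi_s\le p_t$ and $\pi_t\le1-p_t$, so $\pi_s\pi_t=0$.

By (W2), no brick lies in two rows. By the choice of $\kappa$, some row is therefore empty. Hence for each idempotent $q\neq0$ there is a least $s$ with $q\not\le p_s$, and then $q\pi_s=q(1-p_s)\ne0$. So $1-\sup_s\pi_s$ must be $0$.

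Order the walls by row-wise inclusion. The family of empty rows is a wall. The union of a chain of walls is a wall, because (W1) and (W2) involve two bricks at a time, and a supremum of decreasing families is decreasing. By Zorn's lemma there is a maximal wall.

Suppose that $x\ne0$ is orthogonal to all its bricks. By (C), $\pi_sx\ne0$ for some $s$. By (A), some multiple $b$ of $\pi_sx$ is a brick, and $\|b\|\le\pi_s$ because $b=\pi_sb$. This brick is orthogonal to every brick of the wall, so it is not one of them.

Add $b$ to row $s$. Then (W2) still holds. By (1), $\|b\|p_s=0$, so (W1) still holds. Also by (1), $\|b\|\le p_t$ for all $t<s$, so (W3) still holds. This contradicts maximality. ∎

## 4. Orthogonal series

This section is the classical argument, written out for $\mathbb L$.

First we check the Cauchy–Schwarz inequality. For real $\delta>0$, put $c=(\|y\|^2+\delta)^{-1}\in C(K)$. Then
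$$0\le\|x-c\langle x,y\rangle y\|^2\le\|x\|^2-c\,|\langle x,y\rangle|^2 .$$
Multiplying by $\|y\|^2+\delta$ and letting $\delta\downarrow0$ gives $|\langle x,y\rangle|\le\|x\|\|y\|$. The triangle inequality follows. As usual, limits are then unique and are preserved by the module operations, by the norm, and by each map $\langle\cdot,y\rangle$.

**Lemma 3.** *Let $(u_j)_{j\in J}$ be an orthogonal family of bricks in an $\mathbb L$-Hilbert space $H$, and let $V=\bigoplus_j\|u_j\|\mathbb L$. Then*
$$U:V\to H,\qquad U\lambda=\sum_j\lambda_ju_j,$$
*is a well-defined $\mathbb L$-linear isometry. If the family is total, then $U$ is onto, with inverse $x\mapsto(\langle x,u_j\rangle)_j$.*

*Proof.* Let $\lambda\in V$. For finite $F\subseteq J$ put
$$x_F=\sum_{j\in F}\lambda_ju_j,\qquad a_F=\sum_{j\in F}|\lambda_j|^2=\|x_F\|^2,$$
and let $a=\sup_Fa_F$. For finite $F,G\supseteq F_0$, orthogonality gives
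$$\|x_F-x_G\|=a_{F\triangle G}^{1/2}\le(a-a_{F_0})^{1/2}.$$
The right-hand sides have infimum $0$, so $(x_F)$ is Cauchy. Its limit $U\lambda$ depends linearly on $\lambda$. Passing to the limit gives $\|U\lambda\|^2=a$ and $\langle U\lambda,u_j\rangle=\lambda_j$.

Given $x\in H$, put $\lambda_j=\langle x,u_j\rangle$, which lies in $\|u_j\|\mathbb L$ by (B). With $x_F$ and $a_F$ as above,
$$0\le\|x-x_F\|^2=\|x\|^2-a_F,$$
so $\lambda\in V$. The vector $x-U\lambda$ is orthogonal to every $u_j$, so it is $0$ if the family is total. ∎

## 5. Proof of Theorem 1

Take a wall whose bricks form a total set, and add up each row:
$$e_t=\sum_{b\in B_t}b .$$
By (W1) and (B), Lemma 3 applies with coefficients $\|b\|$. So the sum exists and $\|e_t\|=p_t$. The $e_t$ are pairwise orthogonal by (W2). They form a total family, because every $b\in B_t$ is the multiple $\|b\|e_t$ of $e_t$.

**The bases.** By (1), the vector $\pi_se_t$ has norm $\pi_s$ if $t<s$, and is $0$ if $t\ge s$. For $x\in\pi_sH$ we have $\langle x,\pi_se_t\rangle=\langle x,e_t\rangle$ for all $t$. Therefore
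$$(\pi_se_t)_{t<s}\ \text{ is a $\pi_s$-homogeneous basis of }\pi_sH.\tag{2}$$

**The support.** For $s=0$ this basis is empty, so $\pi_0H=0$. Thus $p_0=1-\pi_0$ acts as the identity on $H$. Any idempotent that does so fixes $e_0$, and hence dominates $\|e_0\|=p_0$. So $p_0=\pi_H$. Put
$$I=\{s:0<s<\kappa,\ \pi_s\ne0\},\qquad S_s=\{t:t<s\}.$$
By Proposition 2, $\sum_{s\in I}\pi_s=1-\pi_0=\pi_H$.

**The isomorphism.** The vectors $\pi_se_t$, for $s\in I$ and $t\in S_s$, are pairwise orthogonal bricks. If $x$ is orthogonal to all of them, then $\pi_sx=0$ for every $s$ by (2), so $x=0$ by (C). Apply Lemma 3 to this family and group the coordinates by $s$. Grouping does not affect sums of positive elements, since these are suprema of finite sums. We obtain an isometric isomorphism
$$U:\ V=\bigoplus_{s\in I}\ell^2(S_s,\pi_s\mathbb L)\longrightarrow H .$$
Since the $\pi_s$ are disjoint, the summand with index $s$ is $\pi_sV$, and $U$ maps it onto $\pi_sH$. Hence $H=\bigoplus_{s\in I}\pi_sH$. ∎

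The identity $\|e_0\|=\pi_H$ obtained along the way is the support lemma.

## 6. The Riesz and Hahn–Banach theorems

These are the two named theorems in the abstract of [K+]. Neither is used above, and I claim no priority for the arguments in this section. They show that both theorems can also be proved briefly, without the auxiliary theory of [K+].

**Corollary 4 (Riesz; [K+, §6.4]).** *Let $H$ be an $\mathbb L$-Hilbert space. Let $\varphi:H\to\mathbb L$ be $\mathbb L$-linear, with $|\varphi(x)|\le M\|x\|$ for some $M\in\mathbb L^+$ and all $x$. Then $\varphi=\langle\cdot,f\rangle$ for some $f\in H$.*

*Proof.* Take a total orthogonal family of bricks $(u_j)$, as in Section 5. Put $\lambda_j=\overline{\varphi(u_j)}$, which lies in $\|u_j\|\mathbb L$ by (B). In the notation of Lemma 3,
$$a_F=\varphi(x_F)\le Ma_F^{1/2}\le\tfrac12(M^2+a_F).$$
So $a_F\le M^2$, and $f=\sum_j\lambda_ju_j$ exists. The $\mathbb L$-linear maps $\varphi$ and $\langle\cdot,f\rangle$ agree on every $u_j$ and preserve limits. By Lemma 3 they agree on $H$. ∎

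For earlier module versions of the Hahn–Banach theorem, see [V], [C+] and [TB]. The first half of the next proof is Kantorovich's classical extension argument.

**Theorem 5 (Hahn–Banach; [K+, §5]).** *Let $\mathbb L$ be real and let $X$ be an $\mathbb L$-module. Let $\sigma:X\to\mathbb L$ be subadditive, with $\sigma(\lambda x)=\lambda\sigma(x)$ for all $\lambda\in\mathbb L^+$. Every $\mathbb L$-linear map $\varphi\le\sigma$ from a submodule to $\mathbb L$ has an $\mathbb L$-linear extension $\Phi\le\sigma$ to $X$.*

*Proof.* We first extend $\mathbb R$-linearly. Suppose $\psi\le\sigma$ is $\mathbb R$-linear on a real subspace $Z$, and $z\notin Z$. For $u,v\in Z$, subadditivity gives
$$\psi(u)-\sigma(u-z)\le\sigma(v+z)-\psi(v).$$
Let $\rho$ be the supremum of the left side over $u$. Then $\psi(u)\pm\rho\le\sigma(u\pm z)$ for all $u\in Z$. Scaling by positive reals shows that the extension $u+tz\mapsto\psi(u)+t\rho$ to $Z\oplus\mathbb Rz$ is dominated by $\sigma$. Zorn's lemma now gives an $\mathbb R$-linear extension $\Phi\le\sigma$ of $\varphi$ to $X$.

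This $\Phi$ is automatically $\mathbb L$-linear. Fix $x$ and put $c=|\sigma(x)|\vee|\sigma(-x)|$. For $\mu\in\mathbb L$,
$$\Phi(\mu x)\le\mu^+\sigma(x)+\mu^-\sigma(-x)\le c|\mu|.$$
Replacing $\mu$ by $-\mu$ gives $|\Phi(\mu x)|\le c|\mu|$. Hence, for $\lambda\in\mathbb L$ and every real $t$,
$$|\Phi(\lambda x)-\lambda\Phi(x)|=|\Phi((\lambda-t)x)-(\lambda-t)\Phi(x)|\le2c\,|\lambda-t|.$$
At a point $\omega\in K$ where $c$ and $\lambda$ are finite, take $t=\lambda(\omega)$. The left side thus vanishes on a dense subset of $K$, so it is $0$. ∎

The complex version, in which $|\varphi|\le\sigma$ for an $\mathbb L$-seminorm $\sigma$, follows as usual. Extend $\operatorname{Re}\varphi$ to $\Psi\le\sigma$ by Theorem 5, and put $\Phi(x)=\Psi(x)-i\Psi(ix)$. This is an $\mathbb L$-linear extension of $\varphi$. For every complex number $\zeta$ of modulus one, $\operatorname{Re}(\zeta\Phi(x))=\Psi(\zeta x)\le\sigma(x)$. Hence $|\Phi(x)|\le\sigma(x)$.
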